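\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
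\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{The $\mathbb{A}^1$-Euler Characteristic and Semiorthogonal Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $k$ be a field of characteristic not two. We prove that the
  $\mathbb{A}^1$-Euler characteristic of smooth, projective $k$-schemes is
  additive, modulo $\langle 1\rangle-\langle -1\rangle$, under arbitrary
  semiorthogonal decompositions of their twisted derived categories. If $k$ has
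  characteristic zero and contains $\sqrt{-1}$, this says that
  $\chi_c\colon K_0(\mathrm{Var}_k)\to\mathrm{GW}(k)$ factors through the
  categorical measure of Bondal-Larsen-Lunts. Over a general field, we show
  that the error term depends only on a virtual Galois representation, so that
  decompositions yield exact identities in $\mathrm{GW}(k)$.

  As an application, we compute the $\mathbb{A}^1$-Euler characteristic of
  quadric bundles, of intersections of three quadrics, and of cubic fourfolds
  with an associated twisted K3 surface.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Motivic homotopy theory attaches to a variety $X$ over a field $k$ of
characteristic not two a virtual quadratic form $\chi_c(X/k)\in\GW(k)$, its
compactly supported $\A^1$-Euler characteristic \cite{Hoy,Lev,AMBOWZ}. For
smooth, projective $X$, Levine-Raksit \cite{LR} identify it with the
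intersection form on Hodge cohomology. Determining this form is difficult, and
many of the known computations reduce to simpler varieties by cutting and
pasting. For instance, Br\"oring \cite{Bro} treats the second and third
symmetric powers by means of equivariant formulae for blow-ups and projective
bundles.

Blow-ups and projective bundles are the two basic sources of semiorthogonal
decompositions of derived categories. There are many others, coming from
exceptional collections, Clifford algebras, moduli of sheaves, and homological
projective duality. These relate varieties between which no cut-and-paste
relation is known, often of different dimensions and twisted by Brauer classes.
We show that every such decomposition can be used to compute $\A^1$-Euler
characteristics.

\subsection*{The $\A^1$-Euler Characteristic and the Categorical Measure}
\addcontentsline{toc}{subsection}{The $\A^1$-Euler Characteristic and the Categorical Measure}
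Let $K_0(\Geo_k)$ be the Grothendieck ring of admissible subcategories of
derived categories of smooth, projective $k$-schemes, with one relation for
each semiorthogonal decomposition, see Definition~\ref{def:geo}. A
\emph{twisted variety} $(X,A)$ is a smooth, projective $k$-scheme with an
Azumaya algebra. Its category $\Perf(X,A)$ of perfect complexes has a class in
$K_0(\Geo_k)$. Since $\PP^1$ and two points have the same class, the largest
quotient ring of $\GW(k)$ in which $\chi_c$ could be additive is
\[
  \overline{\GW}(k):=\GW(k)/(\qf1-\qf{-1}).
\]
This is $\GW(k)$ itself if $-1$ is a square in $k$. Our main result says that
$\PP^1$ is the only obstruction.

\begin{theorem*}[see Theorem \ref{thm:main}]
  There is a group homomorphism
  $\bar\chi\colon K_0(\Geo_k)\to\overline{\GW}(k)$ with
  \[
    \bar\chi(\Perf(X,A))=\chi_c(X/k)
  \]
  for every twisted variety $(X,A)$. In particular, a semiorthogonal
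  decomposition
  $\Perf(X,A)=\langle\Perf(X_1,A_1),\dots,\Perf(X_r,A_r)\rangle$ implies
  \[
    \chi_c(X/k)=\chi_c(X_1/k)+\dots+\chi_c(X_r/k)\in\overline{\GW}(k).
  \]
\end{theorem*}

To obtain an identity in $\GW(k)$, one has to multiply the summands by suitable
powers of $\qf{-1}$. Whether a given choice is correct can be tested on Galois
representations, without reference to any pairing. For $b\in\Z$, put
\[
  T^b_\ell(X):=\bigoplus_{i+b\text{ odd}}H^{2i}(X_{\bar k},\Q_\ell(i)).
\]

\begin{theorem*}[see Theorem \ref{thm:exact}]
  Let $(X_j,A_j)$ be finitely many twisted varieties and let $a_j,b_j\in\Z$.
  Assume that $\sum_ja_j[\Perf(X_j,A_j)]=0$ in $K_0(\Geo_k)$, and that the
  virtual Galois representation $\sum_ja_j[T_\ell^{b_j}(X_j)]$ is zero for
  almost all primes $\ell$. Then
  \[
    \sum\nolimits_j a_j\qf{-1}^{b_j}\chi_c(X_j/k)=0\in\GW(k).
  \]
\end{theorem*}

In characteristic zero, both theorems extend to singular and non-proper
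varieties, see Corollary~\ref{cor:char-zero}. Neither assumption of the second
theorem can be dropped, see Example~\ref{ex:sharp}.

These results do not follow from the additivity of Hochschild homology. A
semiorthogonal decomposition only makes the non-symmetric Mukai pairing block
triangular, and the sum of the diagonal blocks of a triangular bilinear form is
not an invariant of the form. What does survive is the determinant. We
therefore move to a setting in which forms are classified by ranks and
determinants. After an extension of odd degree, which loses no information, the
Galois group acts on \'etale cohomology with coefficients in $\F_\ell$ through
a finite $2$-group. For $\ell\equiv5\bmod 8$, orthogonal representations of
$2$-groups over $\F_\ell$ have essentially unique positive definite lifts to
$\Z[\frac12]$, see Section~\ref{sec:two-groups}. Galois descent turns such a
lift into a quadratic form over $k$, from which we recover $\chi_c(X/k)$ in
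Section~\ref{sec:psi}. In Section~\ref{sec:main}, we combine this with the
multiplicativity of the determinant of the Euler form on each multiplicity
space.

\subsection*{Application: Explicit Computations}
\addcontentsline{toc}{subsection}{Application: Explicit Computations}
The assumption on Galois representations is often easy to check. We illustrate
this in Section~\ref{sec:examples}, where we prove, among others, the following
formulae.

\begin{proposition*}[see Proposition \ref{prop:fourfold}]
  Let $X$ be a smooth cubic fourfold whose Kuznetsov component is equivalent
  over $k$ to $\Perf(S,A)$ for a K3 surface $S$. Then
  \[
    \chi_c(X/k)=\qf{-1}\chi_c(S/k)+3\qf1\in\GW(k).
  \]
\end{proposition*}

\begin{proposition*}[see Proposition \ref{prop:quadric}]
  Let $Q\to B$ be a bundle of quadrics of dimension $2r\ge2$ and corank at most
  one over a smooth, projective scheme, with smooth discriminant divisor. Let
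  $Y\to B$ be the discriminant double cover. Then
  \[
    \chi_c(Q/k)=\chi_c(\PP^{2r}/k)\chi_c(B/k)
    +\qf{-1}^r\bigl(\chi_c(Y/k)-\chi_c(B/k)\bigr)\in\GW(k).
  \]
\end{proposition*}

\subsection*{Related Work}
\addcontentsline{toc}{subsection}{Related Work}
The categorical measure is due to Bondal-Larsen-Lunts \cite{BLL}. Its behaviour
on quotients and symmetric powers is studied in \cite{BGLL}. Arcila-Maya,
Bethea, Opie, Wickelgren, and Zakharevich \cite{AMBOWZ} express $\chi_c$
through a duality on the Hochschild complex. Over the complex numbers, Abuaf
\cite{Abu} proves that certain Hermitian forms on Hochschild homology are
invariant under derived equivalences. We know of no earlier additivity result
for $\chi_c$ under general semiorthogonal decompositions.

The comparison with \'etale cohomology in Section~\ref{sec:psi} is an auxiliary
result for which we claim no priority. We prove it in full because we have no
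published reference. Its antecedents are the formulae of Serre \cite{Ser} and
Fr\"ohlich \cite{Fro} for trace forms and twisted forms, and the work of Saito
\cite{Sai94,Sai13} on the discriminant and the Hasse-Witt invariant of de Rham
cohomology. The lifts we use are an integral variant of the orthogonal Brauer
lifts of Quillen \cite{Qui}, and the family of double covers in the proof is a
geometric form of Katz's convolution with a quadratic character \cite{Kat}.
Our determinants on multiplicity spaces are in the spirit of the regulator
constants of Dokchitser-Dokchitser \cite{DD}.

The compatibility of $\chi_c$ with power structures, which motivates
\cite{PP,Bro}, has been proved by P\'al \cite{Pal} over fields containing
$\bar\Q$. We do not address that question. We also do not construct a
\emph{canonical} Euler characteristic for every admissible subcategory: the
homomorphism $\bar\chi$ is unique on the subring generated by twisted
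varieties, but our extension beyond this subring involves a choice.

\subsection*{Notation and Conventions}
\addcontentsline{toc}{subsection}{Notation and Conventions}
All fields have characteristic different from two. We assume that $k$ is
perfect. This is harmless, since passing to the perfect closure preserves
semiorthogonal decompositions and changes neither \'etale cohomology nor
$\GW(k)$.

We write $W(K)$ for the Witt ring of a field $K$, and $\chi(X)$ for the image of
$\chi_c(X/k)$ in $W(k)$. An element of $\GW(k)$ is determined by its rank and
its image in $W(k)$. We put $W(K)_{(2)}:=W(K)\otimes\Z_{(2)}$. For an \'etale
$K$-algebra $E$, the transfer along the trace is denoted by $\Tr_{E/K}$.

We write $G_K$ for the absolute Galois group of $K$, and $\varepsilon_a$ for the
quadratic character attached to $a\in K^\times$. All representations are
continuous and of finite rank. An \emph{orthogonal module} is a representation
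with an invariant, unimodular, symmetric bilinear form. Except in the phrase
``almost all $\ell$'', the letter $\ell$ denotes a prime which is invertible in
$k$ and satisfies
\[
  \ell\equiv5\bmod8 .
\]
Thus $-1$ is a square in $\Z_\ell$, and $2$ is not a square modulo $\ell$.

\section{The $\A^1$-Euler Characteristic and Witt Rings}
\label{sec:euler}
We collect the facts about $\chi_c$ and about quadratic forms that we shall
use. Recall that $\chi_c\colon K_0(\Var_k)\to\GW(k)$ is a ring homomorphism
with $\chi_c(\A^1/k)=\qf{-1}$, and that it commutes with field extensions.

\begin{theorem}[{\cite{Hoy,LR,Lev}}]
  \label{thm:known}
  Let $X$ be a smooth, projective $k$-scheme of pure dimension $n$.
  \begin{enumerate}
  \item The rank of $\chi_c(X/k)$ is the $\ell$-adic Euler characteristic of
    $X$.
  \item If $X=\Spec E$, then $\chi_c(X/k)=\Tr_{E/k}\qf1$.
  \item If $n$ is odd, then $\chi(X)=0$.
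  \item\label{it:RH} Let $n\ge2$ be even, and let $f\colon X\to\PP^1$ be a
    morphism all of whose critical points are non-degenerate. Then
    \[
      \chi(X)=\sum_{x\text{ critical}}\Tr_{k(x)/k}\qf{\Hess_xf},
    \]
    where $\Hess_xf$ is the determinant of the Hessian matrix in local
    coordinates.
  \end{enumerate}
\end{theorem}

Part (\ref{it:RH}) is the image in $W(k)$ of Levine's quadratic Riemann-Hurwitz
formula \cite{Lev}. As $n$ is even, the square class of $\Hess_xf$ does not
depend on any choice of coordinates.

\begin{lemma}
  \label{lem:witt}
  The map $W(K)\to W(K)_{(2)}$ is injective, and forms of odd rank are units in
  $W(K)_{(2)}$. If $K'$ is a filtered union of separable extensions of $K$ of
  odd degree, then $W(K)_{(2)}\to W(K')_{(2)}$ and $W(K)/2\to W(K')/2$ are
  injective.

  \begin{proof}
    The first statement holds because $W(K)$ has no odd torsion
    \cite[Chapter~2]{Sch}. The ring $W(K)_{(2)}$ is generated over $\Z_{(2)}$ by
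    the square roots of unity $\qf a$. Hence each maximal ideal contains $2$,
    and then all $\qf a-\qf1$. This proves the second statement. For the last
    one, note that restriction to a separable extension $E$ of odd degree
    followed by $\Tr_{E/K}$ is multiplication by the unit $\Tr_{E/K}\qf1$.
  \end{proof}
\end{lemma}

Every class in $W(\kappa((\pi)))$ is uniquely of the form
$\alpha_0+\qf\pi\alpha_1$ with $\alpha_0,\alpha_1\in W(\kappa)$. We call
$\alpha_1$ its \emph{residue}. If $c$ is a closed point of $\Spec k[s]$, we also
write $c$ for the image of $s$ in $k(c)$. The completions $k(c)((s-c))$ and
$k((1/s))$ of $k(s)$ give residue maps $\partial_c$ and $\partial_\infty$.

\begin{theorem}[{Scharlau reciprocity \cite[Chapter~IX, Section~4]{Lam}}]
  \label{thm:reciprocity}
  For $\alpha\in W(k(s))_{(2)}$, we have
  $\partial_\infty\alpha=\sum_c\Tr_{k(c)/k}(\partial_c\alpha)$.
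\end{theorem}

This is usually stated with the minimal polynomial $g$ of $c$ as uniformiser and
with the linear form $a\mapsto\Tr_{k(c)/k}(a/g'(c))$. The two factors $g'(c)$
cancel.

\section{Geometric Categories and Their Euler Forms}
\label{sec:categories}

\begin{definition}[{\cite{Orl}, \cite[Section~4]{BGLL}}]
  \label{def:geo}
  A pretriangulated dg category over $k$ is \emph{geometric} if it is
  quasi-equivalent to an admissible subcategory of $\Perf(Z)$ for a smooth,
  projective $k$-scheme $Z$. The group $K_0(\Geo_k)$ is generated by the
  quasi-equivalence classes of geometric categories, subject to
  $[\cA]=[\cB]+[\cC]$ for every semiorthogonal decomposition
  $\cA=\langle\cB,\cC\rangle$. The tensor product makes it a ring.
\end{definition}

By a functor between geometric categories we always mean a quasi-functor. Such
functors have left and right adjoints. By To\"en \cite[Theorem~8.15]{Toe}, a
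functor $\Phi\colon\Perf(Z)\to\Perf(Z')$ is the same as a kernel
$\mathcal E\in\Perf(Z\times Z')$, compatibly with composition and exact
triangles. If $p,p'$ are the projections, the right adjoint $\Phi^R$ has kernel
$\mathcal E^\vee\otimes p^*\omega_Z[\dim Z]$, see \cite{CW}. Here and below,
$\dim Z$ is a locally constant function.

Put
\[
  R(Z):=\bigoplus_iH^{2i}(Z_{\bar k},\Q_\ell(i))\quad\text{and}\quad
  R^\odd(Z):=\bigoplus_iH^{2i+1}(Z_{\bar k},\Q_\ell(i)).
\]
Let $x\mapsto x^\vee$ be multiplication by $(-1)^i$ on the $i$-th summand of
$R(Z)$. The \emph{Euler form} $e(x,y):=\int_Zx^\vee y\td_Z$ on $R(Z)$ is
non-degenerate and $G_k$-invariant, but in general not symmetric. A functor
$\Phi$ acts $G_k$-equivariantly on $R$ and $R^\odd$ by
$\Phi(x)=p'_*(p^*(x\td_Z)\ch\mathcal E)$. By Grothendieck-Riemann-Roch, this
action respects identities and composition, and it is additive in exact
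triangles. From $(p'_*z)^\vee=(-1)^{\dim Z}p'_*(z^\vee)$ and
$\td_Z^\vee=\td_Z\ch\omega_Z$, we get
\begin{equation}
  \label{eq:adjoint}
  e(\Phi x,y)=e(x,\Phi^Ry).
\end{equation}

Let $i\colon\cA\to\Perf(Z)$ be an admissible embedding with left adjoint $l$ and
right adjoint $r$. Since $li\cong\id\cong ri$, the functors $il$ and $ir$ act as
idempotents with the same image. We denote these images by $R(\cA)\subset R(Z)$
and $R^\odd(\cA)\subset R^\odd(Z)$.

\begin{proposition}
  \label{prop:realisation}
  Let $\cA$ be a geometric category.
  \begin{enumerate}
  \item Up to isomorphism, the representations $R(\cA)$ and $R^\odd(\cA)$ and
    the Euler form on $R(\cA)$ do not depend on the embedding.
  \item If $\cA=\langle\cB,\cC\rangle$, then $R(\cA)=R(\cB)\oplus R(\cC)$, and
    likewise for $R^\odd$. Moreover, $e(R(\cC),R(\cB))=0$.
  \item The Euler form on $R(\cA)$ is non-degenerate.
  \end{enumerate}

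  \begin{proof}
    Let $i'$ be a second embedding, with adjoints $l'$ and $r'$. The functors
    $i'l$ and $ir'$ induce mutually inverse isomorphisms between the two images.
    The second functor is right adjoint to the first, so these isomorphisms are
    isometries by \eqref{eq:adjoint}. This proves (1).

    For (2), embed $\cB$ and $\cC$ into $\Perf(Z)$ through $\cA$. There is an
    exact triangle $i_\cC r_\cC i\to i\to i_\cB l_\cB i$, and we have
    $l_\cB i_\cC=0=r_\cC i_\cB$. This gives the direct sum decompositions. For
    $x\in R(\cC)$ and $y\in R(\cB)$, we get
    $e(x,y)=e(i_\cC l_\cC x,y)=e(x,i_\cC r_\cC y)=0$.

    Applying (2) to $\Perf(Z)=\langle\cA^\perp,\cA\rangle$ exhibits the form on
    $R(\cA)$ as a diagonal block of a non-degenerate, block triangular form.
    This proves (3).
  \end{proof}
\end{proposition}

In particular, $\rk\cA:=\dim R(\cA)-\dim R^\odd(\cA)$ defines a homomorphism
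$K_0(\Geo_k)\to\Z$.

\begin{proposition}
  \label{prop:twisted}
  For a twisted variety $(X,A)$, the category $\Perf(X,A)$ is geometric. There
  is a $G_k$-equivariant isometry $R(\Perf(X,A))\cong R(X)$, and
  $\rk\Perf(X,A)$ is the rank of $\chi_c(X/k)$.

  \begin{proof}
    We may assume that $X$ is connected and that $A$ has degree $d$. Let
    $g\colon Z\to X$ be the Severi-Brauer scheme of $A$, and let $\mathcal V$ be
    the tautological bundle of rank $d$, so that
    $\mathcal End(\mathcal V)=g^*A$. By Bernardara \cite{Ber}, the functor
    $i(M)=g^*M\otimes_A\mathcal V$ is an admissible embedding. Its right adjoint
    is $r=Rg_*\mathcal Hom(\mathcal V,-)$. Hence the kernel of $ir$ is the line
    bundle $\mathcal L=p_1^*\mathcal V^\vee\otimes_Ap_2^*\mathcal V$ on
    $Z\times_XZ$.

    Put $\eta=c_1(\mathcal V)/d$. From
    $p_2^*\mathcal V\cong p_1^*\mathcal V\otimes\mathcal L$, we get
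    $c_1(\mathcal L)=p_2^*\eta-p_1^*\eta$. Thus $ir$ acts on $R(Z)$ and
    $R^\odd(Z)$ by
    \[
      y\mapsto\exp(\eta)\cdot g^*g_*(\exp(-\eta)\,y\td_{Z/X}).
    \]
    Since $g_*\td_{Z/X}=\ch Rg_*\OO_Z=1$, the map $x\mapsto\exp(\eta)g^*x$
    identifies $R(X)$ and $R^\odd(X)$ with the images of $ir$. It is an isometry
    on $R(X)$, because
    \[
      e(\exp(\eta)g^*x,\exp(\eta)g^*y)=\int_Zg^*(x^\vee y\td_X)\td_{Z/X}=e(x,y).
      \qedhere
    \]
  \end{proof}
\end{proposition}

\section{Results on Orthogonal Representations of $2$-Groups}
\label{sec:two-groups}
Throughout this section, $P$ is a finite $2$-group and $S$ runs over the simple
$\Q[P]$-modules. The centre $F=F_S$ of $\End_P(S)$ is a subfield of
$\Q(\mu_{2^\infty})$. It is unramified at all odd primes and has exactly one
prime above $2$. By Roquette \cite{Roq}, $S$ has one of three types:
\begin{itemize}
\item[(R)] $\End_P(S)=F$ is totally real;
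\item[(C)] $\End_P(S)=F$ is a CM field;
\item[(H)] $F$ is totally real and $\End_P(S)$ is the quaternion algebra
  $(-1,-1)_F$.
\end{itemize}
By Ford \cite{For}, $S$ is induced from a character with values in $\{\pm1\}$ of
a subgroup. Thus $S$ has a basis which $P$ permutes up to signs. Let $\Lambda_S$
be the orthogonal $\Z[\frac12][P]$-module with this orthonormal basis, and put
$\OO_S=\End_P(\Lambda_S)$. The adjoint involution on $\OO_S$ is positive. So it
is the identity in type (R), complex conjugation in type (C), and quaternionic
conjugation in type (H).

The central idempotents of $\Q[P]$ lie in $\Z[\frac12][P]$ and are fixed by
$g\mapsto g^{-1}$. Hence every orthogonal module over a $\Z[\frac12]$-algebra is
the orthogonal sum of its \emph{$S$-parts}. Since $\Z[\frac12][P]$ is a
separable algebra, $\OO_S$ is an Azumaya algebra over $\OO_F[\frac12]$ and
$\Lambda_S$ is a progenerator for the corresponding factor of $\Z[\frac12][P]$.
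By Hermitian Morita theory \cite[Chapter~I, Section~9]{Knu}, the assignment
\begin{equation}
  \label{eq:morita}
  V\mapsto M_S(V):=\Hom_P(\Lambda_S,V),\qquad
  (\varphi,\varphi')\mapsto\varphi^*\varphi',
\end{equation}
identifies the possible $S$-parts with the unimodular Hermitian modules over
$\OO_S$. This identification commutes with extension of scalars. Over
$\Z[\frac12]$, positive definite modules correspond to totally positive ones.

\begin{rem}
  \label{rem:mod-p}
  Let $p$ be an odd prime. In type (R), a unimodular Hermitian form on a free
  $\OO_S/p$-module is a symmetric form over a product of finite fields, so it is
  classified by its rank and determinant. In the other two types, $\OO_S/p$ is a
  product of algebras with involution of the following kinds: $\F_{q^2}$ with
  conjugation, $\F_q\times\F_q$ with the exchange of factors, or $M_2(\F_q)$ with
  the symplectic involution. Over each of these, every unimodular Hermitian
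  module is a multiple of $\qf1$.
\end{rem}

\begin{lemma}
  \label{lem:inert}
  Let $F\subset\Q(\mu_{2^\infty})$ be a totally real number field. Then $\ell$ is
  inert in $F$. If $d\in F^\times$ is totally positive, has even valuation at all
  odd primes, and is a square in $F\otimes\Q_\ell$, then $d$ is a square in $F$.
  Moreover, some totally positive unit of $\OO_F[\frac12]$ is not a square modulo
  $\ell$.

  \begin{proof}
    Let $d$ be totally positive with even valuation at all odd primes. The Galois
    closure $N$ of $F(\sqrt d)$ over $\Q$ is totally real, unramified at all odd
    primes, and of degree a power of two. Its only possible quadratic subfield is
    $\Q(\sqrt2)$. A finite $2$-group with at most one subgroup of index two is
    cyclic, so $N/\Q$ is cyclic. As $\ell$ is inert in $\Q(\sqrt2)$, it is inert
    in $N$. This proves the first two statements.

    For the last one, write $F=\Q(\zeta+\zeta^{-1})$ with $\zeta$ a root of unity
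    of order $2^r\ge4$. Then $2+\zeta+\zeta^{-1}$ is a totally positive unit of
    $\OO_F[\frac12]$. Its square root generates the real subfield of
    $\Q(\mu_{2^{r+1}})$, so it is not a square in $F$, and hence not a square
    modulo $\ell$.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{prop:lift}
  Every orthogonal $\F_\ell[P]$-module $V$ is isometric to $\Lambda/\ell\Lambda$
  for a positive definite orthogonal $\Z[\frac12][P]$-module $\Lambda$. For every
  field $K$, the orthogonal $K[P]$-module $\Lambda\otimes K$ depends only on $V$,
  up to isometry.

  \begin{proof}
    We treat one $S$-part at a time, using \eqref{eq:morita}. Existence follows
    from Remark~\ref{rem:mod-p}, together with the last statement of
    Lemma~\ref{lem:inert} in type (R).

    For uniqueness, it suffices to consider prime fields. We start with $K=\Q$
    and use the classification of quadratic and Hermitian forms over number
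    fields \cite[Chapters~6 and~10]{Sch}. Let $M=M_S(\Lambda)\otimes\Q$. Its rank
    is determined by $V$.

    In type (R), the Hasse invariant of $M$ is trivial at the odd primes by
    unimodularity and at the real places by positivity. By reciprocity, it is
    also trivial at the unique prime above $2$. So $M$ is determined by its rank
    and determinant. The determinant is totally positive with even valuation at
    all odd primes, hence it is determined by $V$ by Lemma~\ref{lem:inert}.

    In type (C), let $F^+$ be the real subfield of $F$. The determinant of $M$ is
    a local norm for $F/F^+$ at the odd primes and at the real places. By
    reciprocity, it is a local norm everywhere, and thus a norm. So $M$ is a
    multiple of $\qf1$. The same holds in type (H), since $M$ can be diagonalised
    and every totally positive element of $F$ is a reduced norm.

    Finally, let $K=\F_p$. By Remark~\ref{rem:mod-p}, the module
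    $\Lambda\otimes\F_p$ is determined by the ranks of the $M_S(\Lambda)$ and by
    their determinants in type (R). These can be read off from
    $\Lambda\otimes\Q$.
  \end{proof}
\end{proposition}

The next definition does not require the form to be symmetric.

\begin{definition}
  \label{def:invariants}
  Let $V$ be a $\Q_\ell[P]$-module with a non-degenerate, invariant bilinear form
  $\beta$. Let $m_S(V)$ be the dimension of its $S$-part. If $S$ has type (R),
  then $F_\ell:=F\otimes\Q_\ell$ is a field, and there is a unique
  $F_\ell$-bilinear form $\beta_S$ on $M_S(V)$ with
  \[
    \beta(\varphi x,\varphi'y)=(x,\beta_S(\varphi,\varphi')y)
    \quad\text{for all }x,y\in\Lambda_S\otimes\Q_\ell .
  \]
  It is non-degenerate, because distinct $S$-parts are orthogonal for $\beta$ on
  both sides. We put $d_S(V):=\det\beta_S\in F_\ell^\times/F_\ell^{\times2}$.
\end{definition}

\begin{lemma}
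  \label{lem:invariants}
  These invariants have the following properties.
  \begin{enumerate}
  \item If $V=V'\oplus V''$ as a representation and $\beta(V'',V')=0$, then
    $m_S(V)=m_S(V')+m_S(V'')$ and $d_S(V)=d_S(V')d_S(V'')$.
  \item Let $w$ be an element of the Grothendieck group of orthogonal
    $\Z_\ell[P]$-modules with $d_S(w\otimes\Q_\ell)=1$ for all $S$ of type (R).
    Then the reduction of $w$ modulo $\ell$ equals
    $\sum_Sn_S[\Lambda_S/\ell\Lambda_S]$, where
    $n_S=m_S(w\otimes\Q_\ell)/\dim S$ is an integer.
  \end{enumerate}

  \begin{proof}
    In (1), the form $\beta_S$ is block triangular. Part (2) follows from
    Remark~\ref{rem:mod-p}, since $\ell$ is inert in the real subfield of $F$ and
    $M_S(\Lambda_S)=\qf1$.
  \end{proof}
\end{lemma}

\section{The Quadratic Form of a Galois Module}
\label{sec:psi}

\subsection{Construction}
Let $K$ be a field and let $V$ be an orthogonal $\F_\ell[G_K]$-module. Suppose
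first that $V$ is the restriction of an orthogonal $\F_\ell[P]$-module along a
homomorphism from $G_K$ to a finite $2$-group $P$. Choose a lift $\Lambda$ as in
Proposition~\ref{prop:lift}. By Galois descent,
\[
  \Psi_K(V):=(\Lambda\otimes K^{\mathrm{sep}})^{G_K}
\]
is a non-degenerate quadratic space over $K$. Its class in $W(K)$ does not depend
on $\Lambda$ by Proposition~\ref{prop:lift}. It does not depend on $P$ either,
since restrictions and inflations of lifts are lifts. For the same reason, it
commutes with field extensions.

For general $V$, call an \'etale $K$-algebra $E$ \emph{adapted} to $V$ if it has
odd degree and the Galois group of each of its factors acts on $V$ through a
$2$-group. Such an algebra exists by Sylow's theorem.

\begin{definition}
  For $E$ adapted to $V$, we put
  \[
    \Psi_K(V):=\Tr_{E/K}(\Psi_E(V))\cdot(\Tr_{E/K}\qf1)^{-1}\in W(K)_{(2)} .
  \]
  For an $\F_\ell[G_K]$-module $M$, we put $h(M):=\Psi_K(M\oplus M^\vee)$, where
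  $M\oplus M^\vee$ carries the hyperbolic form.
\end{definition}

If $E'$ is also adapted to $V$, then computing the transfer of
$\Psi_{E\otimes E'}(V)$ in two ways gives
\[
  \Tr_{E/K}(\Psi_E(V))\cdot\Tr_{E'/K}\qf1=\Tr_{E/K}\qf1\cdot\Tr_{E'/K}(\Psi_{E'}(V)).
\]
So the definition is independent of $E$. It commutes with arbitrary field
extensions, because the transfer commutes with base change. We usually drop the
index $K$.

\subsection{Properties}

\begin{proposition}
  \label{prop:psi}
  The map $\Psi$ is additive in orthogonal sums, and the following hold.
  \begin{enumerate}
  \item We have $\Psi(V\otimes\varepsilon_a)=\qf a\Psi(V)$. Multiplying the form
    on $V$ by $2$ multiplies $\Psi(V)$ by $\qf2$, and multiplying it by $-1$ has
    no effect.
  \item The permutation module of an \'etale algebra $E$, with its standard
    orthonormal basis, is sent to $\Tr_{E/K}\qf1$.
  \item If $L\subset V$ is a totally isotropic submodule, then
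    $\Psi(V)=\Psi(L^\perp/L)+h(L)$.
  \item The map $h$ is additive in short exact sequences, and $h(M^\vee)=h(M)$.
    If $V$ is orthogonal, then $h(V)=2\Psi(V)$.
  \end{enumerate}

  \begin{proof}
    By Lemma~\ref{lem:witt}, we may replace $K$ by the fixed field of a Sylow
    pro-$2$ subgroup of $G_K$. Then all modules are semisimple. Lifts are
    compatible with orthogonal sums, with twists by sign characters, and with
    multiplying the form by $2$. A permutation module lifts to a permutation
    module. Finally, $-1$ is a square in $\F_\ell$, so negating the form does not
    change its isometry class, and $V\oplus V^\vee\cong V\perp V$ for orthogonal
    $V$. All statements follow.
  \end{proof}
\end{proposition}

In particular, $h$ is defined on virtual modules. If $V$ is an unramified
orthogonal module over $\kappa((\pi))$ and $a\in\kappa^\times$, then $\Psi(V)$ has
residue zero and $\Psi(V\otimes\varepsilon_{a\pi})$ has residue
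$\qf a\Psi_\kappa(V)$.

\begin{lemma}
  \label{lem:witt-principle}
  Let $V$ and $V'$ be orthogonal modules with totally isotropic submodules $L$
  and $L'$ such that $L^\perp/L$ and $L'^\perp/L'$ are isometric. Let $N$ and $N'$
  be virtual modules with $[V]+N+N^\vee=[V']+N'+N'^\vee$. Then
  $\Psi(V)+h(N)=\Psi(V')+h(N')$.

  \begin{proof}
    The difference of the two sides is $h(D)$ for $D=N+[L]-N'-[L']$, and the
    assumptions give $D+D^\vee=0$. The group of virtual modules is free on the
    simple modules, which duality permutes. Hence $D=D_0-D_0^\vee$ for some $D_0$,
    and $h(D)=0$.
  \end{proof}
\end{lemma}

\begin{lemma}
  \label{lem:legendre}
  Let $M$ be an $\F_\ell[G_k]$-module. Then $h(M(1))=-h(M)$. If $M$ has a perfect,
  alternating, equivariant pairing with values in $\F_\ell(d)$ for an odd integer
  $d$, then $h(M)=0$.

  \begin{proof}
    Suppose first that $M$ has such a pairing with $d=-1$. Let $C$ be the elliptic
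    curve $y^2=x(x-1)(x-s)$ over $k(s)$. The Weil pairing makes
    $V=M\otimes C[\ell]$ an orthogonal module, which is unramified away from $0$,
    $1$, and $\infty$.

    At $0$ and $1$, the curve has multiplicative reduction. By Tate uniformisation,
    $V$ has an unramified Lagrangian submodule over the completion. So $\Psi(V)$
    has residue zero at every finite point. At $\infty$, the quadratic twist of $C$
    by $-s$ has split multiplicative reduction, so $V$ has the Lagrangian
    $M(1)\otimes\varepsilon_{-s}$. Since $M(1)\cong M^\vee$, we get
    $\partial_\infty\Psi(V)=-h(M)$. Theorem~\ref{thm:reciprocity} now gives
    $h(M)=0$.

    For arbitrary $M$, we apply this to $M\oplus M^\vee(-1)$ and obtain
    $h(M)+h(M(1))=0$. This also reduces the case of an arbitrary odd $d$ to $d=-1$.
  \end{proof}
\end{lemma}

\subsection{Application to the $\A^1$-Euler Characteristic}
In this subsection, $H^i(X)$ denotes the \'etale cohomology with coefficients in
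$\F_\ell$ of $X$ over a separable closure, and $[H(X)]=\sum_i(-1)^i[H^i(X)]$.

If $X$ is smooth and projective over $k$ of odd dimension $d$, then Poincar\'e
duality and Lemma~\ref{lem:legendre} give $h(H^{2d-i}(X))=-h(H^i(X))$ and
$h(H^d(X))=0$. Therefore,
\begin{equation}
  \label{eq:odd}
  h([H(X)])=0\quad\text{if }\dim X\text{ is odd}.
\end{equation}
If $X$ is smooth and projective of pure dimension $n=2m$ over a field, we put
\[
  \psi(X):=\Psi(H^n(X)(m))+\sum_{i<n}(-1)^ih(H^i(X)(m)),
\]
where $H^n(X)(m)$ carries the intersection form.

\begin{lemma}
  \label{lem:degeneration}
  Let $X$ be smooth and projective over $k$ of pure dimension $n=2m\ge2$, and let
  $f\colon X\to\PP^1$ be smooth over a neighbourhood of $\infty$. Let $Y'$ be the
  pullback along $f$ of the double cover $y^2=1-\pi t$ of $\PP^1_{k((\pi))}$, where
  $t$ is the coordinate on $\PP^1$. Then $\psi(Y')=2\psi(X)$.

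  \begin{proof}
    In the coordinates $w=1/t$ and $v=wy$, the double cover has the equation
    $v^2=w(w-\pi)$. It therefore extends over $k[[\pi]]$, with special fibre two
    copies of $\PP^1$ crossing at $\infty$. Pulling back gives a projective model
    of $Y'$, whose special fibre $Y_0$ consists of two copies of $X$ glued along
    $D=f^{-1}(\infty)$. Let $j\colon U=Y_0\setminus D\to Y_0$ be the inclusion. The
    model is smooth along $U$. Along $D$, it is smooth over the nodal curve
    $ab=\pi^2/4$, where $a,b=w-\pi/2\pm v$.

    Hence the complex $\mathcal N$ of nearby cycles has the cohomology sheaves
    $\F_\ell$ in degree $0$ and $\F_{\ell,D}(-1)$ in degree $1$, and no others
    \cite[Expos\'e~XV]{SGA}. We obtain an equivariant exact sequence
    \begin{equation}
      \label{eq:nearby}
      \cdots\to H^i(Y_0)\to H^i(Y')\to H^{i-1}(D)(-1)\to H^{i+1}(Y_0)\to\cdots.
    \end{equation}
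    Together with Poincar\'e duality on $D$, it shows that
    \begin{equation}
      \label{eq:classes}
      [H(Y')](m)=2[H(X)](m)-[H(D)](m)-([H(D)](m))^\vee .
    \end{equation}

    We now compare the intersection forms, omitting the twist by $m$. Equip
    $H^n(Y_0)$ with the cup product followed by the sum of the traces on the two
    copies of $X$. This form may be degenerate. The maps
    \[
      H^n(Y')\longleftarrow H^n(Y_0)\longrightarrow H^n(X)\perp H^n(X)
    \]
    preserve the forms. Let $I$ and $I'$ be their images. We claim that
    $I^\perp\subset I$ and $I'^\perp\subset I'$. A class in $I^\perp$ or $I'^\perp$
    is orthogonal to the image of $H^n_c(U)$, so it restricts to zero in $H^n(U)$.

    The restriction $H^n(Y')\to H^n(U)$ is induced by
    $\mathcal N\to Rj_*\F_\ell$. Both complexes are concentrated in degrees $0$ and
    $1$. In degree $1$, the map $\F_{\ell,D}(-1)\to\F_{\ell,D}(-1)^{\oplus2}$ is
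    split injective, because the source is generated by the Kummer class of $a$,
    and $a$ is a local equation for $D$ on one copy of $X$. Thus a class in
    $I^\perp$ maps to zero in $H^{n-1}(D)(-1)$, and it lies in $I$ by
    \eqref{eq:nearby}.

    Both components of a class in $I'^\perp$ lie in the image of the Gysin map of
    $D$. As $D$ has trivial normal bundle in $X$, they restrict to zero on $D$. By
    the Mayer-Vietoris sequence, the class lies in $I'$. This proves the claim.

    It follows that $I/I^\perp$ and $I'/I'^\perp$ are both isometric to the quotient
    of $H^n(Y_0)$ by its radical. Lemma~\ref{lem:witt-principle} and
    \eqref{eq:classes} give $\psi(Y')=2\psi(X)-h([H(D)](m))$. The last term vanishes
    by \eqref{eq:odd} and Lemma~\ref{lem:legendre}.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{prop:comparison}
  Let $X$ be a smooth, projective $k$-scheme of pure dimension $n=2m$. Then
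  $\chi(X)=(-1)^m\psi(X)$ in $W(k)_{(2)}$.

  \begin{proof}
    By Lemma~\ref{lem:witt}, we may assume that $k$ is infinite. We use induction on
    $m$. The case $m=0$ follows from Theorem~\ref{thm:known}~(2) and
    Proposition~\ref{prop:psi}~(2).

    Let $m\ge1$, and choose a general pencil of hypersurface sections of degree at
    least three. It has a smooth base locus $B$ of codimension two, and each of its
    geometric members has at most one singular point, which is non-degenerate
    \cite[Expos\'e~XVII]{SGA}. Connectedness plays no role here, since in these
    degrees it is a condition of codimension two to have two singular points. Let
    $\tilde X$ be the blow-up of $X$ along $B$. Then
    $\chi(\tilde X)=\chi(X)-\chi(B)$. We also have
    $H^i(\tilde X)(m)=H^i(X)(m)\oplus H^{i-2}(B)(m-1)$. For $i=n$, this sum is
    orthogonal and the second summand carries the negative of the intersection form
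    of $B$. So $\psi(\tilde X)=\psi(X)+\psi(B)$, and by induction we may replace $X$
    by $\tilde X$.

    We now have a morphism $f\colon X\to\PP^1$ with non-degenerate critical points,
    at most one in each geometric fibre. Choose the coordinate $t$ such that
    $\infty$ is not a critical value. Let $Y$ be the pullback along $f$ of the double
    cover $y^2=t-s$ of $\PP^1_{k(s)}$. It is smooth and projective over $k(s)$. We
    shall compute the residues of $\psi(Y)$.

    The same equation defines a projective model of $Y$ over $k[s]$. If $c$ is not a
    critical value of $f$, the model is smooth over $c$, and $\partial_c\psi(Y)=0$.
    Let $c=f(x)$ for a critical point $x$, so that $k(x)=k(c)$. By the Morse lemma,
    $f=c+q(z)$ on the Henselisation at $x$, where $q$ is a quadratic form over $k(c)$
    whose determinant is $\Hess_xf$ up to squares. The fibre of the model over $c$
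    has one singular point, with local equation
    \[
      y^2-q(z)=c-s .
    \]
    By Picard-Lefschetz theory \cite[Expos\'e~XV]{SGA}, the modules $H^i(Y)$ with
    $i\ne n$ are unramified at $c$, and $H^n(Y)(m)$ contains a vanishing cycle
    $\delta$ with $(\delta,\delta)=\pm2$ whose orthogonal complement is unramified.
    Moreover, the local Galois group permutes $\pm\delta$ as it permutes the two
    rulings of the projective quadric $y^2-q(z)=(c-s)z_0^2$. So it acts on $\delta$
    by the character of the signed discriminant $(-1)^{m+1}\Hess_xf\cdot(s-c)$ of this
    quadric. Proposition~\ref{prop:psi} gives
    \begin{equation}
      \label{eq:finite-residue}
      \partial_c\psi(Y)=(-1)^m\qf{-2}\qf{\Hess_xf}.
    \end{equation}

    Over $k((\pi))$ with $\pi=1/s$, the double cover $Y$ is the quadratic twist by
    $-s$ of the double cover $Y'$ from Lemma~\ref{lem:degeneration}. Decomposing
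    cohomology into eigenspaces for the covering involution, we write
    $\psi=\psi^++\psi^-$ for both covers. The invariant part is the cohomology of $X$
    with the intersection form multiplied by $2$, so
    $\psi^+(Y)=\psi^+(Y')=\qf2\psi(X)$. Since $2\qf1=2\qf2$,
    Lemma~\ref{lem:degeneration} gives $\psi^-(Y')=\qf2\psi(X)$. Finally,
    $\psi^-(Y)=\qf{-s}\psi^-(Y')$. Hence
    \begin{equation}
      \label{eq:infinite-residue}
      \partial_\infty\psi(Y)=\qf{-2}\psi(X).
    \end{equation}
    By \eqref{eq:finite-residue}, \eqref{eq:infinite-residue}, and
    Theorem~\ref{thm:reciprocity}, we have
    $(-1)^m\psi(X)=\sum_x\Tr_{k(x)/k}\qf{\Hess_xf}$. This equals $\chi(X)$ by
    Theorem~\ref{thm:known}~(\ref{it:RH}).
  \end{proof}
\end{proposition}

\section{Comparison with the Categorical Measure}
\label{sec:main}
Call $\ell$ \emph{good} for a smooth, projective $k$-scheme $X$ if
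$H^*(X_{\bar k},\Z_\ell)$ is torsion free. By Gabber \cite{Gab}, this excludes only
finitely many primes. For good $\ell$, the form $\int_Xxy$ makes
\[
  \tau(X):=\bigoplus_iH^{2i}(X_{\bar k},\Z_\ell(i))
\]
an orthogonal $\Z_\ell[G_k]$-module. We denote its reduction modulo $\ell$ by
$\bar\tau(X)$.

For a representation $T$ of $G_k$ over $\Q_\ell$, we put $h(T):=h(L/\ell L)$, where
$L\subset T$ is a stable lattice. By the Brauer-Nesbitt theorem, this is independent
of $L$ and extends additively to virtual representations.

\begin{proposition}
  \label{prop:formula}
  If $\ell$ is good for $X$ and $b\in\Z$, then
  \[
    (-1)^b\chi(X)=\Psi(\bar\tau(X))-h(T^b_\ell(X)),
  \]
  and $h(T^b_\ell(X))$ lies in $2W(k)_{(2)}$.

  \begin{proof}
    We may assume that $X$ has pure dimension $n$. By the Hard Lefschetz Theorem
    \cite[Th\'eor\`eme~4.1.1]{Del}, each $H^j(X_{\bar k},\Q_\ell)$ has a perfect,
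    equivariant, $(-1)^j$-symmetric pairing with values in $\Q_\ell(-j)$. Let $L$ be
    maximal among the stable lattices on which this pairing is integral, and let $L^\#$
    be its dual lattice. If $L^\#/L$ had exponent $\ell^a$ with $a\ge2$, then
    $L+\ell^{a-1}L^\#$ would be a larger such lattice. So $\ell L^\#\subset L$, and
    $L/\ell L^\#\oplus L^\#/L$ is a module with a perfect pairing of the same kind and
    with the same composition factors as $L/\ell L$.

    For odd $j$, Lemma~\ref{lem:legendre} now gives $h(H^j(X_{\bar k},\Q_\ell))=0$. For
    $j=2i$, Proposition~\ref{prop:psi}~(4) shows that
    $h_i:=h(H^{2i}(X_{\bar k},\Q_\ell(i)))$ lies in $2W(k)_{(2)}$. This proves the second
    statement.

    Since $h(T^0_\ell(X))+h(T^1_\ell(X))=h(\bar\tau(X))=2\Psi(\bar\tau(X))$, it suffices to
    prove the formula for $b=0$. By duality, $h_i=h_{n-i}$. If $n$ is odd, then exactly
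    one of $i$ and $n-i$ is odd. So $\Psi(\bar\tau(X))=\sum_{2i<n}h_i=h(T^0_\ell(X))$, and
    both sides of the formula vanish. If $n=2m$, put
    $\mu=\Psi(H^n(X_{\bar k},\F_\ell(m)))$. Then $h_m=2\mu$ and
    $\Psi(\bar\tau(X))=\mu+\sum_{i<m}h_i$. Thus
    \[
      \Psi(\bar\tau(X))-h(T^0_\ell(X))=(-1)^m\mu+\sum_{i<m}(-1)^ih_i=(-1)^m\psi(X),
    \]
    where the last equality uses Lemma~\ref{lem:legendre}. We conclude by
    Proposition~\ref{prop:comparison}.
  \end{proof}
\end{proposition}

\begin{proposition}
  \label{prop:key}
  Let $\xi=\sum_ja_j[\Perf(X_j,A_j)]\in K_0(\Geo_k)$, and let $\ell$ be good for all
  $X_j$. Put $\theta=\sum_ja_j\Psi(\bar\tau(X_j))$.
  \begin{enumerate}
  \item If $\xi=0$, then $\theta=0$.
  \item If $\xi\in2K_0(\Geo_k)$, then $\theta\in2W(k)_{(2)}$.
  \end{enumerate}

  \begin{proof}
    Write $\xi=2\xi'$, where $\xi'$ is a linear combination of geometric categories and
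    $\xi'=0$ in case (1). This identity is a consequence of finitely many semiorthogonal
    decompositions. Let $k'$ be the fixed field of a Sylow pro-$2$ subgroup of $G_k$. By
    Lemma~\ref{lem:witt}, it suffices to prove the statements for the image of $\theta$ in
    $W(k')_{(2)}$. A pro-$2$ subgroup of $\mathrm{GL}_N(\Q_\ell)$ is finite. So there is a
    finite $2$-group $P$ through which $G_{k'}$ acts on $R(\cA)$ for each of the finitely
    many categories $\cA$ involved.

    We apply Definition~\ref{def:invariants} to $R(\cA)$ with its Euler form. By
    Proposition~\ref{prop:realisation} and Lemma~\ref{lem:invariants}~(1), the invariants
    $m_S$ are additive and the invariants $d_S$ are multiplicative in our semiorthogonal
    decompositions. Using Proposition~\ref{prop:twisted}, we get
    \begin{equation}
      \label{eq:relations}
      \sum\nolimits_ja_jm_S(R(X_j))=2m_S(R(\xi'))
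      \quad\text{and}\quad
      \prod\nolimits_jd_S(R(X_j),e)^{a_j}=1 .
    \end{equation}

    The Euler form on $R(X)=\tau(X)\otimes\Q_\ell$ arises from the symmetric form
    $\int_Xxy$ by applying $x\mapsto x^\vee$ to the first argument and $y\mapsto y\td_X$ to
    the second. Both operators commute with $P$, so they act $F_\ell$-linearly on
    $M_S(R(X))$. The first is an involution, so its determinant is $\pm1$, which is a
    square in $\Q_\ell$. The second is unipotent. Hence the two forms have the same
    invariants $d_S$.

    By \eqref{eq:relations}, Lemma~\ref{lem:invariants}~(2) therefore applies to
    $w=\sum_ja_j[\tau(X_j)]$. It gives
    \[
      \theta=\sum_Sn_S\Psi_{k'}(\Lambda_S/\ell\Lambda_S)\in W(k')_{(2)}
      \quad\text{with}\quad
      n_S=\frac{2m_S(R(\xi'))}{\dim S}\in\Z .
    \]
    This proves (1).

    For (2), first let $S$ have type (R) or (C). Then $S\otimes\Q_\ell$ is either simple or
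    the sum of two non-isomorphic simple modules which are dual to each other. Every
    $R(\cA)$ is self-dual by Proposition~\ref{prop:realisation}~(3). So $\dim S$ divides
    $m_S(R(\cA))$, and $n_S$ is even.

    If $S$ has type (H), then $\OO_S\otimes k'$ acts on the quadratic space
    $\Psi_{k'}(\Lambda_S/\ell\Lambda_S)$. This algebra is $(-1,-1)$ over its centre; in
    positive characteristic, both algebras are split. So the space has a skew-adjoint
    endomorphism $J$ with $J^2=-1$. If $v$ is an anisotropic vector, then $v$ and $Jv$ span
    a $J$-stable plane of the form $\qf a+\qf a$. Splitting off such planes shows that the
    class of the space lies in $2W(k')$. This proves (2).
  \end{proof}
\end{proposition}

\begin{theorem}
  \label{thm:main}
  There is a group homomorphism $\bar\chi\colon K_0(\Geo_k)\to\overline{\GW}(k)$ with
  $\bar\chi(\Perf(X,A))=\chi_c(X/k)$ for every twisted variety $(X,A)$. Its restriction to
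  the subring $\Gamma$ generated by twisted varieties is unique and is a ring homomorphism.

  \begin{proof}
    The elements of rank zero in $\GW(k)$ map isomorphically onto the fundamental ideal
    $I(k)\subset W(k)$, and the ideal generated by $\qf1-\qf{-1}$ maps onto $2W(k)$. Thus
    \[
      \overline{\GW}(k)=\Z\qf1\oplus I(k)/2W(k).
    \]
    We take $\rk$ as the first component of $\bar\chi$, see Proposition~\ref{prop:twisted}.
    The second component has to send $\Perf(X,A)$ to $\chi(X)-\rk\Perf(X,A)\cdot\qf1$.

    Suppose that $\xi=\sum_ja_j[\Perf(X_j,A_j)]$ lies in $2K_0(\Geo_k)$. Then $\rk\xi$ is
    even. Choose $\ell$ good for all $X_j$. By Propositions~\ref{prop:formula}
    and~\ref{prop:key}~(2), the sum $\sum_ja_j\chi(X_j)$ vanishes in $W(k)_{(2)}/2=W(k)/2$.
    So the second component is a well-defined linear map on the image of $\Gamma$ in the
    $\F_2$-vector space $K_0(\Geo_k)/2$. We extend it linearly to the whole space.

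    The product of $\Perf(X,A)$ and $\Perf(X',A')$ is $\Perf(X\times X',A\boxtimes A')$. So
    twisted varieties generate $\Gamma$ as a group, and the last statement follows from the
    multiplicativity of $\chi_c$.
  \end{proof}
\end{theorem}

\begin{theorem}
  \label{thm:exact}
  Let $(X_j,A_j)$ be finitely many twisted varieties and let $a_j,b_j\in\Z$. Assume that
  $\sum_ja_j[\Perf(X_j,A_j)]=0$ in $K_0(\Geo_k)$. Then
  $\sum_ja_j\qf{-1}^{b_j}\chi_c(X_j/k)$ has rank zero, and its image in $W(k)_{(2)}$ is
  \[
    -h\Bigl(\sum\nolimits_ja_j[T^{b_j}_\ell(X_j)]\Bigr)
  \]
  for every $\ell$ that is good for all $X_j$. In particular, if the virtual representation
  $\sum_ja_j[T^{b_j}_\ell(X_j)]$ vanishes for one such $\ell$, then
  \[
    \sum\nolimits_ja_j\qf{-1}^{b_j}\chi_c(X_j/k)=0\in\GW(k).
  \]

  \begin{proof}
    The rank is zero by Proposition~\ref{prop:twisted}. The formula for the Witt class
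    follows from Propositions~\ref{prop:formula} and~\ref{prop:key}~(1). For the last
    statement, use Lemma~\ref{lem:witt}.
  \end{proof}
\end{theorem}

Suppose that $k$ has characteristic zero. By Bittner \cite[Theorem~3.1]{Bit}, the group
$K_0(\Var_k)$ is generated by smooth, projective schemes, subject to the blow-up relations.
Hence $X\mapsto[\Perf(X)]$ extends to the \emph{categorical measure}
$\mu\colon K_0(\Var_k)\to K_0(\Geo_k)$ of \cite{BLL}, and $X\mapsto[T^0_\ell(X)]$ extends to
an additive map $T^0_\ell$ on $K_0(\Var_k)$.

\begin{corollary}
  \label{cor:char-zero}
  Let $k$ have characteristic zero, and let $X$ and $Y$ be arbitrary varieties over $k$ with
  $\mu(X)=\mu(Y)$. Then $\chi_c(X/k)=\chi_c(Y/k)$ in $\overline{\GW}(k)$. The equality holds
  in $\GW(k)$ if $-1$ is a square in $k$, or if $T^0_\ell(X)=T^0_\ell(Y)$ for almost all
  $\ell$.

  \begin{proof}
    Write $[X]-[Y]$ as a linear combination of smooth, projective schemes and apply
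    Theorems~\ref{thm:main} and~\ref{thm:exact}.
  \end{proof}
\end{corollary}

\begin{example}
  \label{ex:sharp}
  The scheme $\PP^1$ and the union of two rational points have the same class in
  $K_0(\Geo_k)$, and their Euler characteristics differ by $\qf1-\qf{-1}$. So
  $\overline{\GW}(k)$ cannot be replaced by a larger quotient ring in
  Theorem~\ref{thm:main}.

  Conversely, Galois representations alone do not determine $\chi_c$, even in
  $\overline{\GW}(k)$. Let $k=\Q(\sqrt{-1})(a,b)$ with $a,b$ indeterminates. The \'etale
  algebras
  \[
    k(\sqrt a,\sqrt b)\times k\times k\quad\text{and}\quad
    k(\sqrt a)\times k(\sqrt b)\times k(\sqrt{ab})
  \]
  have isomorphic rational permutation representations. The difference of their trace forms
  is $(\qf1-\qf2)(\qf1+\qf a)(\qf1+\qf b)$. Taking residues at $a=0$ and $b=0$ shows that it
  is non-zero.
\end{example}

\section{Explicit Computations}
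\label{sec:examples}

\begin{proposition}
  \label{prop:exceptional}
  Let $X$ be a smooth, projective $k$-scheme with a semiorthogonal decomposition
  $\Perf(X)=\langle\Perf(A_1),\dots,\Perf(A_r)\rangle$, where $A_j$ is a central simple algebra
  over a finite extension $E_j$ of $k$. Put $E=\prod_jE_j$. Then
  $\chi_c(X/k)=\Tr_{E/k}\qf1$ in $\overline{\GW}(k)$. If $X$ is a geometrically connected
  surface, then
  \[
    \chi_c(X/k)=\qf{-1}\Tr_{E/k}\qf1+2\qf1-2\qf{-1}\in\GW(k).
  \]

  \begin{proof}
    The first statement is a special case of Theorem~\ref{thm:main}. For a surface,
    Propositions~\ref{prop:realisation} and~\ref{prop:twisted} give
    \[
      [T^1_\ell(\Spec E)]=[R(X)]=[T^0_\ell(X)]+2[\Q_\ell].
    \]
    Now apply Theorem~\ref{thm:exact} to the schemes $X$, $\Spec E$, $\Spec k$, $\Spec k$ with
    $(a_j)=(1,-1,2,-2)$ and $(b_j)=(0,1,1,0)$.
  \end{proof}
\end{proposition}

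\begin{proposition}
  \label{prop:fourfold}
  Let $X$ be a geometrically connected, smooth, projective fourfold with second Betti number
  one. Assume that $\Perf(X)$ has a semiorthogonal decomposition into $r$ exceptional objects
  and a category $\Perf(S,A)$, where $S$ is a geometrically connected, smooth, projective
  surface. Then
  \[
    \chi_c(X/k)=\qf{-1}\chi_c(S/k)+r\qf1\in\GW(k).
  \]

  \begin{proof}
    The representations $T^0_\ell(X)$ and $T^1_\ell(S)$ have dimension two and are spanned by
    powers of ample classes, so both are trivial. Since $T^0_\ell(\Spec k)=0$, the statement
    follows from Theorem~\ref{thm:exact}.
  \end{proof}
\end{proposition}

The Kuznetsov component of a cubic fourfold is the orthogonal complement of three exceptional
line bundles \cite{Kuz10}, so we obtain the formula stated in the introduction.

\begin{proposition}
  \label{prop:quadric}
  Let $B$ be a smooth, projective $k$-scheme. Let $g\colon Q\to B$ be the quadric bundle of a
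  line bundle valued quadratic form on a vector bundle of rank $2r+2\ge4$. Assume that all
  fibres have corank at most one and that the discriminant vanishes on a smooth divisor. Let
  $Y\to B$ be the discriminant double cover. Then
  \[
    \chi_c(Q/k)=\chi_c(\PP^{2r}/k)\chi_c(B/k)
    +\qf{-1}^r\bigl(\chi_c(Y/k)-\chi_c(B/k)\bigr)\in\GW(k).
  \]

  \begin{proof}
    The schemes $Q$ and $Y$ are smooth, and the even Clifford algebra defines an Azumaya algebra
    $A$ on $Y$. By Kuznetsov \cite{Kuz08}, and by Auel-Bernardara-Bolognesi \cite{ABB} over
    arbitrary fields, $\Perf(Q)$ has a semiorthogonal decomposition into $\Perf(Y,A)$ and $2r$
    copies of $\Perf(B)$.

    A singular fibre of $g$ has the rational cohomology of $\PP^{2r}$. Hence the odd direct images
    of $\Q_\ell$ vanish, $R^{2i}g_*\Q_\ell(i)=\Q_\ell$ for $0\le i\le2r$ with $i\ne r$, and
    $R^{2r}g_*\Q_\ell(r)$ is the direct image of $\Q_\ell$ from $Y$. The relative hyperplane class
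    induces Lefschetz isomorphisms on all fibres, so the Leray spectral sequence degenerates.
    This gives
    \[
      [T^0_\ell(Q)]=[T^r_\ell(Y)]+\sum_{0\le i\le2r,\ i\ne r}[T^i_\ell(B)].
    \]
    The statement follows from Theorem~\ref{thm:exact} and
    $\chi_c(\PP^{2r}/k)=\sum_{i=0}^{2r}\qf{-1}^i$.
  \end{proof}
\end{proposition}

\begin{corollary}
  Let $X\subset\PP^{2r+1}$, with $r\ge1$, be the base locus of a net of quadrics whose
  discriminant curve is smooth, and let $Y\to\PP^2$ be the discriminant double cover. Then
  \[
    \chi(X)=
    \begin{cases}
      \chi(Y)&\text{if $r$ is even},\\
      2\qf1-\chi(Y)&\text{if $r$ is odd}
    \end{cases}
  \]
  in $W(k)$.

  \begin{proof}
    Let $Q\subset\PP^{2r+1}\times\PP^2$ be the total space of the net. The first projection is a
    Zariski locally trivial $\PP^1$-bundle away from $X$, and the preimage of $X$ is
    $X\times\PP^2$. Since $\chi(\PP^1)=0$ and $\chi(\PP^2)=\qf1$, we get $\chi(Q)=\chi(X)$. The
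    smoothness of the discriminant curve implies that all members of the net have corank at most
    one, so Proposition~\ref{prop:quadric} applies to the second projection.
  \end{proof}
\end{corollary}

\begin{example}
  For $r=1$, the scheme $X=\Spec E$ consists of eight geometric points and $Y$ is a del Pezzo
  surface of degree two. Comparing ranks, we obtain
  $\chi_c(Y/k)=2\qf1+\qf{-1}\Tr_{E/k}\qf1$ in $\GW(k)$.
\end{example}

\noindent Keywords: motivic homotopy theory, refined enumerative geometry, derived categories,
quadratic forms\\
Mathematics Subject Classification: 14F42, 14F08, 11E81, 14F20
\end{document}
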